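\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\title[Bernstein Type Inequalities for $L$-Functions]{Bernstein Type Inequalities for the Riemann Zeta Function, $L$-Functions and Their Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bernstein type inequalities and zero estimates for restrictions of polynomials of degree $k$ to the graph of $(\zeta,\zeta',\dots,\zeta^{(m)})$ and, more generally, to graphs of families of $L$-functions. For a graph in $\mathbb C^{M+1}$ the exponent is $k^{M+1}\sqrt{\ln k}$, while $k^{M+1}$ is a lower bound. Exponents of polynomial growth are obtained for Dirichlet series without analytic continuation, also jointly with the Gamma function and its derivatives. These results are quantitative forms of the theorems of H\"older, Hilbert, Ostrowski and Voronin on differential independence.
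\end{abstract}

\maketitle

\section{Formulation of Main Results}
\subsection{}
A polynomial restricted to a transcendental curve behaves much like a univariate polynomial of a larger degree, and Bernstein type inequalities say how large that degree is. They bound the number of zeros, imply Markov and Remez type inequalities, and serve as zero estimates in Diophantine problems. In the terminology of A.~Brudnyi \cite{B2}, the graph of an entire map $g:\mathbb C\to\mathbb C^M$ admits the \emph{Bernstein type inequality of exponent} $\mu$ if
\[
\max_{|s|\le er}|P(s,g(s))|\le C(r)^{\mu(\deg P)}\max_{|s|\le r}|P(s,g(s))|
\]
for all $r>0$ and all polynomials $P$ on $\mathbb C^{M+1}$. If the graph is Zariski dense, then by linear algebra some nonzero restriction of degree at most $k$ vanishes at $0$ to order at least $\binom{k+M+1}{M+1}-1$. This forces $\mu(k)\ge ck^{M+1}$. The basic problem is to find the curves for which this bound is close to the truth.

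For $M=1$ much is known, see Coman and Poletsky \cite{CP1} and Brudnyi \cite{B1,B2}. In particular, sharp estimates for $P(s,\zeta(s))$ are due to Coman and Poletsky \cite{CP1} and Masser \cite{Ma}, and $P(s,\Gamma(s))$ was treated by Besson \cite{Be}. For $M\ge2$ the results on specific curves that we know of use one of two assumptions. The first is an algebraic differential equation. This covers exponential curves \cite{T,BBL}, \cite[Th.\,1.4]{B2}, Nesterenko's multiplicity estimates \cite{N}, and the zero estimates of Binyamini \cite{Bi} and Binyamini and Salant \cite{BS}. The second is that the coordinates grow at well separated rates; then $\mu(k)=k^{2^M+o(1)}$ by \cite[Th.\,1.8]{B2}.

Neither assumption holds for $\zeta$ and its derivatives, or for a family of $L$-functions. These functions have comparable growth, and they satisfy no algebraic differential equation by the theorems of Hilbert \cite{Hi}, Ostrowski \cite{O} and Voronin \cite{V}. We know of no earlier bound polynomial in $k$ even for the number of zeros of $P(s,\zeta(s),\zeta'(s))$ in a fixed disk. In this paper we obtain the correct power of $k$ in every dimension. Zeros are always counted with their multiplicities.

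\begin{Th}\label{zeta}
Let $m\ge0$.
\begin{itemize}
\item[(a)] If $P\ne0$ is a polynomial of degree at most $k$, $k\ge2$, then the number of zeros of $P(s,\zeta(s),\dots,\zeta^{(m)}(s))$ in the disk $|s|\le r$, $r\ge2$, is at most
\[
C_m\bigl(k^{m+2}\sqrt{\ln k}+kr\ln r\bigr).
\]
\item[(b)] Let $\tilde\zeta(s):=(s-1)\zeta(s)$. The graph of $(\tilde\zeta,\tilde\zeta',\dots,\tilde\zeta^{(m)})$ admits the Bernstein type inequality of exponent $k^{m+2}\sqrt{\ln(k+2)}$. Every exponent for this graph is at least $c_mk^{m+2}$.
\end{itemize}
\end{Th}

\subsection{}
We now state the general result. By a Dirichlet series we mean a series $g=\sum_{n\ge1}a_nn^{-s}$ that converges in some half-plane. For a prime $p$ the formula
\[
\partial_p g:=\sum_{n\ge1}\ord_p(n)\,a_nn^{-s}
\]
defines a derivation of the ring of such series. We call a tuple $f=(f_1,\dots,f_M)$ of Dirichlet series \emph{nondegenerate} if
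\[
J:=\det\bigl(\partial_{p_a}f_b\bigr)_{a,b=1}^M\not\equiv0\quad\text{for some primes }p_1,\dots,p_M.
\]
This is the Jacobian criterion for algebraic independence of Shapiro and Sparer \cite{SS}. It is easy to verify in the cases of interest.

\begin{Proposition}\label{examples}
The following tuples are nondegenerate:
\begin{itemize}
\item[(a)] $(f_1,\dots,f_M)$, if the $M$ sequences formed by the coefficients of $p^{-s}$, $p$ prime, are linearly independent;
\item[(b)] $(g,g',\dots,g^{(m)})$ for every $m$, if infinitely many primes divide some $n$ with $a_n\ne0$;
\item[(c)] $\bigl(L^{(a)}(s,\chi_b)\bigr)_{0\le a\le m,\,1\le b\le h}$ for distinct primitive Dirichlet characters $\chi_1,\dots,\chi_h$.
\end{itemize}
\end{Proposition}

The condition in (b) is that of Ostrowski's theorem \cite{O}.

Let $\mathscr L$ be the class of Dirichlet series $g$ that continue meromorphically to $\mathbb C$ with finitely many poles and satisfy
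\begin{equation}\label{growth}
\ln|g(s)|\le C\bigl(1+\max(0,-\re s)\bigr)\ln|s|\quad\text{for all large }|s|.
\end{equation}
This class is a ring closed under differentiation. By the functional equation, Stirling's formula and the Phragm\'en--Lindel\"of principle, it contains $\zeta$, the Dirichlet $L$-functions and the whole Selberg class.

For a polynomial $P(Z,X)$ on $\mathbb C\times\mathbb C^M$ we set $P_f(s):=P(s,f(s))$. By $\|P\|$ we denote the largest modulus of a coefficient of $P$.

\begin{Th}\label{main}
Let $f\in\mathscr L^M$ be nondegenerate, let $k\ge2$ and $P\ne0$.
\begin{itemize}
\item[(a)] Suppose that $\deg_ZP\le l$ and $\deg_XP\le k$, where $l\ge k$ if $M=1$. Let $t\in\mathbb R$, $r\ge1$ and $\Lambda:=\ln(k+l+r+|t|)$. Then the number of zeros of $P_f$ in the disk $|s-it|\le r$ is at most
\[
C\bigl((l+1)k^M\sqrt\Lambda+kr\Lambda\bigr),
\]
where $C$ depends on $f$ only.
\end{itemize}
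Next, let $D$ be a closed disk and $K$ a compact set, both free of poles of $f$, and let $\deg P\le k$. Then, with $C$ depending on $f,D,K$ only,
\begin{itemize}
\item[(b)] $\displaystyle\max_K|P_f|\le\exp\bigl(Ck^{M+1}\sqrt{\ln k}\,\bigr)\max_D|P_f|$;\smallskip
\item[(c)] $\displaystyle\max_D|P_f|\ge\exp\bigl(-Ck^{M+1}(\ln k)^{3/2}\bigr)\|P\|$.
\end{itemize}
\end{Th}

\begin{R}\label{sharp}
(1) The estimates are sharp up to the square root of the logarithm. In (a), some $P_f$ vanishes at a given regular point to order at least $(l+1)\binom{k+M}{M}-1$, and $\zeta^k$ has $\asymp kr\ln r$ zeros in $|s|\le r$. If $P_f$ vanishes to order $\ge ck^{M+1}$ at the center of $D$, then the Schwarz lemma shows that (b) needs the exponent $ck^{M+1}$ when $K$ is a larger concentric circle. Applied in a disk of radius $k^M/\ln k$, after clearing the poles, it shows that (c) needs $ck^{M+1}\ln k$ for large $k$.

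(2) For $m=0$, Theorem \ref{zeta} is known without the factor $\sqrt{\ln k}$, see \cite{CP1,Ma}. We are not able to remove this factor for $m\ge1$. So the existence of an optimal exponent, in the strict sense of \cite{B2}, remains open for these graphs.
\end{R}

\subsection{}
Exponents of polynomial growth do not require analytic continuation, and they persist when the Gamma function is adjoined.

\begin{Th}\label{gamma}
Let $f$ be a nondegenerate $M$-tuple of Dirichlet series, holomorphic in a domain $\Omega$ that contains a right half-plane. Let $D\subset\Omega$ be a closed disk, and let $P$ have degree at most $k$, $k\ge2$.
\begin{itemize}
\item[(a)] There is $C=C(f,\Omega,D)$ such that $\max_D|P_f|\ge\exp(-Ck^{2M+1})\|P\|$.
\item[(b)] Suppose that $\Omega$ contains no poles of $\Gamma$, and let $m\ge0$. There is $C=C(f,\Omega,D,m)$ such that, for $P$ in $M+m+2$ variables,
\[
\max_{s\in D}\bigl|P\bigl(s,\Gamma(s),\dots,\Gamma^{(m)}(s),f(s)\bigr)\bigr|\ge\exp(-k^C)\|P\|.
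\]
\end{itemize}
\end{Th}

On compact subsets of $\Omega$ these functions are bounded by $e^{Ck}\|P\|$. Hence the theorem gives Bernstein type inequalities and zero estimates that are polynomial in $k$. We do not claim that its exponents are sharp. Part (b) is a quantitative form of H\"older's theorem \cite{Ho}. It also contains the differential independence of $\Gamma$ and $\zeta$ conjectured by Markus \cite{Mar}, see \cite{HL} for partial results; our contribution is the estimate.

Finally, we give an arithmetic application. Masser \cite{Ma} bounded the number of rational points on the graph of $\zeta$. The next result also counts simultaneous rational values of, say, $\zeta$ and $\zeta'$, or $\zeta$ and $L(\cdot,\chi)$, at arbitrary complex arguments.

\begin{C}\label{points}
Let $f$ and $K$ be as in Theorem \ref{main}. Let either $g:=(s,f)$ and $n:=M+1$, or $g:=f$ and $n:=M\ge2$. For $H\ge16$, the number of $s\in K$ such that all coordinates of $g(s)$ are rational of height at most $H$ does not exceed
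\[
C(\ln H)^{n/(n-1)}\sqrt{\ln\ln H}.
\]
\end{C}

\subsection{}
The main step is a lower bound for $P_f$ on a vertical segment of length about $k^M$, at a comparable distance to the right. There $P_f$ is, after a change of variables, a small perturbation of an exponential polynomial with about $k^M$ frequencies. We extract its dominant coefficient by a band-limited filter. Such filters go back to Ingham \cite{I}, and products of differences of frequencies enter the estimates for exponential curves in \cite{BBL,CP2}. The point here is that only the frequencies close to the dominant one have to be annihilated exactly. This makes the loss small enough to absorb the perturbation. The return to a fixed disk uses the three circle theorem and Jensen's inequality, as in \cite{CP1,B1}. For $\Gamma$ we iterate the reflection formula, much as connection matrices are used to generate Galois groups of difference equations \cite{E}.

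In what follows $C,c>0$ depend only on the fixed data and may change from line to line. We use two standard facts about polynomials $P$ of degree at most $k$, $k\ge1$, and a fixed ball $B$. First,
\begin{equation}\label{norms}
e^{-Ck}\|P\|\le\max_B|P|\le e^{Ck}\|P\|.
\end{equation}
Second, by the Remez inequality \cite{BG}, for each $\varepsilon>0$ there is $C$ such that $|P|\ge e^{-Ck}\|P\|$ on $B$ outside a set of measure at most $\varepsilon$.

\section{Proof of Proposition \ref{examples} and Auxiliary Results}

\begin{proof}[{\bf 2.1. Proof of Proposition \ref{examples}}]
(a) Let $a_b(p)$ be the coefficient of $p^{-s}$ in $f_b$. Choose primes with $\det(a_b(p_a))\ne0$. This determinant is the coefficient of $(p_1\cdots p_M)^{-s}$ in $J$.

(b) Since $\partial_p$ commutes with $d/ds$, the determinant $J$ is the Wronskian of the functions $\partial_{p_1}g,\dots,\partial_{p_{m+1}}g$. A relation $\sum_a c_a\partial_{p_a}g=0$ means that $\sum_a c_a\ord_{p_a}(n)=0$ whenever $a_n\ne0$. The exponent vectors of these $n$ have finite supports whose union is infinite, so they span an infinite dimensional space. Hence we can choose primes for which there is no such relation.

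(c) A linear relation between the coefficients at primes has the form $\sum_b\chi_b(p)A_b(\ln p)=0$ with polynomials $A_b$. Every reduced residue class $x$ to a common modulus contains infinitely many primes, so $\sum_b\chi_b(x)A_b\equiv0$. Distinct characters are linearly independent, so all $A_b=0$. Now apply (a).
\end{proof}

\noindent{\bf 2.2.} From now on $f$ is a nondegenerate $M$-tuple. We fix $\sigma_0\ge2$ such that all $f_b$ converge absolutely for $\re s\ge\sigma_0-1$. For a Dirichlet series $g$, let $v(g)$ be the least $n$ with $a_n\ne0$, and set $v(0):=\infty$. Then $v(g_1g_2)=v(g_1)v(g_2)$ and $v(\partial_pg)\ge v(g)$.

\begin{Lm}\label{coord}
There are polynomials $u_1,\dots,u_M$ on $\mathbb C^M$ such that the integers $n_b:=v(u_b(f))$ are multiplicatively independent.
\end{Lm}
\begin{proof}
Let $Q\ne0$ be a polynomial on $\mathbb C^M$. By the chain rule and Cramer's rule, $J\cdot\frac{\partial Q}{\partial X_b}(f)$ is a linear combination of the series $\partial_{p_a}(Q(f))$ whose coefficients are Dirichlet series. Hence $v(Q(f))\le v(J)\,v\bigl(\frac{\partial Q}{\partial X_b}(f)\bigr)$. Induction on the degree gives
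\[
v(Q(f))\le v(J)^{\deg Q}.
\]
So the series $Q(f)$ with $\deg Q\le k$ form a space of dimension $\binom{k+M}{M}$. On its nonzero elements $v$ takes that many distinct values, all at most $v(J)^k$.

Suppose that the numbers $v(Q(f))$, $Q\neq0$, generate a multiplicative group of rank $M'<M$. Then they involve finitely many primes, and their exponent vectors lie in a lattice of rank $M'$. Only $O(k^{M'})$ of them can be at most $v(J)^k$, which is a contradiction for large $k$.
\end{proof}

We normalize the $u_b$ so that $U_b(s):=u_b(f(s))$ has leading coefficient $1$. By absolute convergence,
\begin{equation}\label{asymp}
U_b(s)=n_b^{-s}\bigl(1+O(e^{-c\re s})\bigr)\quad\text{uniformly for }\re s\ge\sigma_0.
\end{equation}
For $\beta\in\mathbb Z^M$ we set $\lambda_\beta:=\sum_b\beta_b\ln n_b$. These numbers are distinct. Therefore the $u_b$ are algebraically independent, that is, the map $u=(u_1,\dots,u_M)$ is dominant. The next lemma lets us pass from $f$ to $U=(U_1,\dots,U_M)$.

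\begin{Lm}\label{norm}
Fix $n\ge1$ and an open ball $B\subset\mathbb C^M$. There are $d,C$ with the following property. Let $P(Z,X)$ be a polynomial on $\mathbb C^n\times\mathbb C^M$ with $\|P\|=1$, $\deg_ZP\le l$ and $\deg_XP\le k$, $k\ge1$. Then there is a polynomial $N(Z,Y)$ with $\deg_ZN\le dl$, $\deg_YN\le Ck$ and $\|N\|\ge e^{-C(k+l)}$ such that
\[
|N(Z,u(X))|\le e^{C(k+l)}(1+|Z|)^{dl}\,|P(Z,X)|,\qquad Z\in\mathbb C^n,\ X\in B.
\]
\end{Lm}
\begin{proof}
Choose a polynomial $h\ne0$ such that all $h(u)X_b$ are integral over $\mathbb C[u]$. Outside a hypersurface $\mathcal H\supset\{h=0\}$ the map $u$ is a covering with $d$ sheets. Let $X^{(1)}(Y),\dots,X^{(d)}(Y)$ be its local inverses. Integrality gives $|h(Y)X^{(a)}(Y)|\le C(1+|Y|)^C$, so
\begin{equation}\label{conj}
\bigl|h(Y)^kP(Z,X^{(a)}(Y))\bigr|\le e^{C(k+l)}(1+|Z|)^l(1+|Y|)^{Ck}.
\end{equation}
Let $N$ be the product of the $d$ functions $h(Y)^kP(Z,X^{(a)}(Y))$. It is single-valued. By \eqref{conj} and the theorems of Riemann and Liouville, it is a polynomial with the stated degrees.

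If $u(X)\notin\mathcal H$, one factor of $N(Z,u(X))$ equals $h(u(X))^kP(Z,X)$. Estimating the others by \eqref{conj}, we get the required inequality. It extends to all $X\in B$ by continuity.

Fix a closed ball $B'$ disjoint from $\mathcal H$. Each $X^{(a)}$ is a diffeomorphism of $B'$ onto its image. By the Remez inequality there is a point $(Z,Y)$ with $|Z|\le1$, $Y\in B'$, at which all $d$ factors are at least $e^{-C(k+l)}$ in modulus. Now \eqref{norms} gives the bound for $\|N\|$.
\end{proof}

\noindent{\bf 2.3.} By Baker's theorem \cite[Th.\,3.1]{Ba} there is $A>0$ such that
\begin{equation}\label{baker}
|\lambda_\gamma|\ge(2|\gamma|)^{-A}\quad\text{for all }\gamma\in\mathbb Z^M\setminus\{0\},
\end{equation}
where $|\gamma|$ is the maximum norm.

\begin{Lm}\label{dioph}
For $k\ge1$,
\[
\#\{\gamma:|\gamma|\le k,\ |\lambda_\gamma|\le9\}\le Ck^{M-1}\qquad\text{and}\qquad\sum_{0<|\gamma|\le k}\ln^+\frac1{|\lambda_\gamma|}\le Ck^{M-1}.
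\]
\end{Lm}
\begin{proof}
If $\gamma_2,\dots,\gamma_M$ are fixed, the condition $|\lambda_\gamma|\le9$ leaves boundedly many values of $\gamma_1$. This proves the first estimate, and also the second one for $M=1$.

Let $M\ge2$, and let $n(y)$ be the number of $\gamma$ with $0<|\gamma|\le k$ and $|\lambda_\gamma|\le e^{-y}$. Two such vectors with the same $\gamma_3,\dots,\gamma_M$ differ by a vector $\eta=(\eta_1,\eta_2,0,\dots,0)\neq0$ with $|\lambda_\eta|\le2e^{-y}$. For $y\ge0$ we have $|\eta_1|\le C(|\eta_2|+1)$. So \eqref{baker} gives $|\eta_2|\ge ce^{y/A}$ once $y$ exceeds a constant. Together with the first estimate, this yields
\[
n(y)\le Ck^{M-2}\bigl(1+ke^{-y/A}\bigr),\qquad y\ge0.
\]
Also, $n(y)=0$ for $y>A\ln(2k)$ by \eqref{baker}. The sum in the lemma equals $\int_0^\infty n(y)\,dy$, which is at most $Ck^{M-1}$.
\end{proof}

\section{Lower Bounds in a Half-Plane}
The results of this section do not use analytic continuation.

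\begin{Proposition}\label{filter}
There are constants $L,\kappa\ge2$ with the following property. Let $N(Z,Y)$ be a polynomial on $\mathbb C\times\mathbb C^M$ with $\deg_ZN\le l$ and $\deg_YN\le k$, $k\ge1$. Set $w:=(l+1)k^{M-1}+\ln k$. If $\nu\ge Lw$ is an integer and $\re s_0\ge\kappa\nu$, then
\[
\max_{-\nu\le\tau\le\nu}\bigl|N\bigl(i\tau/\nu,\,U(s_0+i\tau)\bigr)\bigr|\ge e^{-\nu-Ck\re s_0}\,\|N\|.
\]
\end{Proposition}
\begin{proof}
Write $N=\sum c_{a\beta}Z^aY^\beta$ and set $q_{a\beta}:=c_{a\beta}e^{-\lambda_\beta s_0}$. Choose $(j,\alpha)$ for which $|q_{j\alpha}|$ is maximal. Then $|q_{j\alpha}|\ge e^{-Ck\re s_0}\|N\|$. After rescaling $N$ we may assume that $q_{j\alpha}=1$, and we must show that the maximum is at least $e^{-\nu}$. Consider
\[
E(\tau):=\sum_{a,\beta}q_{a\beta}\,(i\tau/\nu)^ae^{-i\lambda_\beta\tau}.
\]
The number of terms is at most $(l+1)(k+1)^M\le e^{Cw}$. If $\kappa$ is large, then by \eqref{asymp}
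\[
\bigl|N(i\tau/\nu,U(s_0+i\tau))-E(\tau)\bigr|\le e^{Cw}\cdot Cke^{-c\kappa\nu}\le e^{-\nu},\qquad|\tau|\le\nu.
\]
So it suffices to prove that $\max_{|\tau|\le\nu}|E(\tau)|\ge2e^{-\nu}$. The constants $C$ below do not depend on $L$.

\smallskip
\emph{Construction of the filter.} Set $x_\beta:=\lambda_\beta-\lambda_\alpha$. Call an index $\beta\ne\alpha$ \emph{near} if $|x_\beta|\le9$, and \emph{far} otherwise. Define
\[
\Pi(\xi):=\prod_{\beta\ {\rm near}}\Bigl(1-\frac\xi{x_\beta}\Bigr)^{l+1},\qquad S(\xi):=\Bigl(\frac{\sin\xi}{\xi}\Bigr)^\nu.
\]
By Lemma \ref{dioph}, $\deg\Pi\le Cw$ and $|\Pi(\xi)|\le e^{Cw}(1+|\xi|)^{\deg\Pi}$. The same lemma shows that $\eta:=\frac12\min\bigl(1,\min_{\beta\ne\alpha}|x_\beta|\bigr)$ satisfies $\eta^{-l}\le e^{Cw}$.

Let $T$ be the Taylor polynomial of order $l$ at $0$ of the function $\xi^j/(\Pi S)$. On the disk $|\xi|\le\eta$ this function is bounded by $2^{\deg\Pi}(5/4)^\nu$. By the Cauchy estimates,
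\[
|T(\xi)|\le e^{Cw}(5/4)^\nu(1+|\xi|)^l,\qquad\xi\in\mathbb C.
\]
The entire function $\Phi:=T\,\Pi\,S$ satisfies $\Phi(\xi)=\xi^j+O(\xi^{l+1})$ at $0$, and it vanishes to order at least $l+1$ at $x_\beta$ for each near $\beta$. Moreover, with $d:=l+\deg\Pi\le Cw$,
\begin{equation}\label{Phi}
|\Phi(\xi)|\le e^{Cw}(5/4)^\nu(1+|\xi|)^d\,\Bigl|\frac{\sin\xi}{\xi}\Bigr|^\nu,\qquad\xi\in\mathbb C.
\end{equation}
For large $L$ we have $\nu\ge d+2$. Then $\Phi$ has exponential type at most $\nu$, and $\int_{\mathbb R}|\Phi|\le e^{Cw}(5/4)^\nu$. By the Paley--Wiener theorem,
\[
\Phi(\xi)=\int_{-\nu}^\nu e^{-i\xi\tau}\varphi(\tau)\,d\tau,\qquad\text{where}\quad\int_{-\nu}^\nu|\varphi|\le2\nu e^{Cw}(5/4)^\nu\le e^{\nu/2}
\]
for large $L$.

\smallskip
\emph{Application of the filter.} We have
\begin{equation}\label{pairing}
\int_{-\nu}^\nu E(\tau)e^{i\lambda_\alpha\tau}\varphi(\tau)\,d\tau=\sum_{a,\beta}q_{a\beta}\,(-\nu)^{-a}\,\Phi^{(a)}(x_\beta).
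\end{equation}
The near indices contribute nothing. The index $\beta=\alpha$ contributes $(-\nu)^{-j}j!$. Since $j\le\nu/L$, for large $L$
\[
\nu^{-j}j!\ge\bigl(j/(e\nu)\bigr)^j\ge e^{-\nu/10}.
\]
Let $\beta$ be far and $|\xi-x_\beta|\le1$. Then $|\xi|\ge8$ and $|\sin\xi|\le2$, so \eqref{Phi} gives
\[
|\Phi(\xi)|\le e^{Cw}(5/4)^\nu\,9^d\,4^{-\nu}\le e^{Cw}(5/16)^\nu.
\]
We apply the Cauchy estimates and use $a!\,\nu^{-a}\le1$ and $16/5>e$. For large $L$, the far indices contribute at most $e^{-\nu}$ in total. Thus \eqref{pairing} yields
\[
\max_{|\tau|\le\nu}|E(\tau)|\ge\bigl(e^{-\nu/10}-e^{-\nu}\bigr)e^{-\nu/2}\ge2e^{-\nu},
\]
because $\nu\ge L$ is large.
\end{proof}

Next we transfer this estimate to the boundary of the half-plane. Let $k\ge2$ and $l\ge0$, with $l\ge k$ if $M=1$, so that $\ln k\le(l+1)k^{M-1}$. For $t\in\mathbb R$ and a sufficiently large constant $L_1$ we set
\begin{equation}\label{param}
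\nu:=\bigl\lceil L_1(l+1)k^{M-1}\bigr\rceil,\qquad R:=\kappa\nu,\qquad s_1:=\sigma_0+it,\qquad s_0:=s_1+R.
\end{equation}
Fix a monic polynomial $q$ whose zeros lie in $\re s\le\sigma_0$. Let $P\ne0$ satisfy $\deg_ZP\le l$ and $\deg_XP\le k$. Write $P(s,X)=\hat P\bigl((s-s_0)/\nu,X\bigr)$ and normalize $P$ by $\|\hat P\|=1$. We study
\[
G(s):=\bigl(q(s)/q(s_0)\bigr)^kP_f(s).
\]
Note that $|q(s_0)|\ge1$. If $t=0$, then $|s_0|\le C\nu$, and so
\begin{equation}\label{renorm}
\|P\|\le e^{C(k+l)}.
\end{equation}

\begin{Proposition}\label{boundary}
For $1\le\rho\le R$,
\[
\max\bigl\{\ln|G(s)|:\ |s-s_1|\le\rho,\ \re s\ge\sigma_0\bigr\}\ge-CkR^2/\rho.
\]
The constant $C$ does not depend on $k,l,t,\rho$ or $P$.
\end{Proposition}
\begin{proof}
The map $f$ is bounded in $\re s\ge\sigma_0$. Apply Lemma \ref{norm} to $\hat P$, with $B$ containing the image of this half-plane. If $L_1$ is large, Proposition \ref{filter} applies to the resulting polynomial $N$ with the parameters \eqref{param}. Since $l\le R$, we obtain a point $s_*$ with
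\[
|s_*-s_0|\le\nu\le R/2,\qquad|P_f(s_*)|\ge e^{-CkR}.
\]
The zeros of $q$ are at distance at least $R$ from $s_0$. Hence $\ln|G(s_*)|\ge-CkR$. On the disk $\Delta:=\{|s-s_0|\le R\}$, which lies in $\re s\ge\sigma_0$, we have $\ln|G|\le C_0(k+l)$.

Apply the Poisson inequality at $s_*$ to the nonpositive subharmonic function $\ln|G|-C_0(k+l)$ on $\Delta$. The arc $\partial\Delta\cap\{|s-s_1|\le\rho\}$ has length at least $\rho$, so its harmonic measure at $s_*$ is at least $c\rho/R$. Therefore the maximum of $\ln|G|$ on this arc is at least $-CkR\cdot R/\rho$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{zeta} and Corollary \ref{points}}

\begin{proof}[{\bf 4.1. Proof of Theorem \ref{main}}]
Choose $q$ so that its zeros are the poles of $f$ and all $qf_b$ are entire. Then $G$ is entire. Set
\[
\phi(\rho):=\max_{|s-s_1|\le\rho}\ln|G(s)|,\qquad\rho\ge1.
\]
By \eqref{growth}, the functions $\ln|q|$ and $\ln|qf_b|$ are at most $C\rho\ln(2+|t|+\rho)$ on the disk $|s-s_1|\le\rho$. There we also have $|s-s_0|/\nu\le\kappa+\rho/\nu$, and $l\ln(\kappa+\rho/\nu)\le C(R+\rho)$. Together with Proposition \ref{boundary} and the monotonicity of $\phi$, this gives for all $\rho\ge1$
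\begin{equation}\label{twosided}
-CkR\max(1,R/\rho)\le\phi(\rho)\le Ck\bigl(R+\rho\ln(2+|t|+\rho)\bigr).
\end{equation}

(a) Take $\rho:=\max(r+\sigma_0,R/\sqrt\Lambda)$. Since $\ln R\le C\Lambda$, \eqref{twosided} implies that
\[
\phi(e\rho)-\phi(\rho)\le C\bigl(kR\sqrt\Lambda+kr\Lambda\bigr).
\]
By the Jensen type inequality \cite[Lm.\,1]{VP}, $G$ has at most $\frac52(\phi(e\rho)-\phi(\rho))$ zeros in $|s-s_1|\le\rho$. This disk contains the disk $|s-it|\le r$. Zeros of $P_f$ are zeros of $G$, and $kR\le C(l+1)k^M$. This proves (a).

(b), (c) Take $t=0$ and $l=k$, so that $R\asymp k^M$. Let $a$ and $r$ be the center and the radius of $D$. The function
\[
\phi_a(x):=\max_{|s-a|\le x}\ln|G(s)|
\]
is convex in $\ln x$. Fix $\rho_0\ge1$ such that the disk $|s-a|\le\rho_0$ contains $s_1$, $D$ and $K$. Set $\rho:=\max(\rho_0,R/\sqrt{\ln k})$. By \eqref{twosided}, with $W:=Ck^{M+1}\sqrt{\ln k}$,
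\[
\phi_a(2\rho)\ge\phi(\rho)\ge-W,\qquad\phi_a(2e\rho)\le\phi(7\rho)\le W.
\]
So the slope of $\phi_a$ with respect to $\ln x$ is at most $2W$ for $x\le2\rho$. Hence
\[
\phi_a(\rho_0)\le\phi_a(r)+2W\ln(\rho_0/r),\qquad\phi_a(r)\ge-W-2W\ln(2\rho/r).
\]
On $D\cup K$ the function $|q|$ lies between two positive constants, so the first inequality gives (b). The second one gives (c), in view of $|q(s_0)|\ge1$ and \eqref{renorm}.
\end{proof}

\begin{proof}[{\bf 4.2. Proof of Theorem \ref{zeta}}]
By Proposition \ref{examples}\,(b), Theorem \ref{main} applies to $f=(\zeta,\dots,\zeta^{(m)})$, with $M=m+1$.

(a) Take $l=k$ and $t=0$. The bound is $C(k^{m+2}\sqrt\Lambda+kr\Lambda)$ with $\Lambda=\ln(2k+r)$. It reduces to the stated one in each of the ranges $r\le\sqrt k$, $\sqrt k\le r\le k^{m+2}$ and $r\ge k^{m+2}$.

(b) We have $\tilde\zeta^{(j)}=(s-1)\zeta^{(j)}+j\zeta^{(j-1)}$. So a polynomial of degree $k$ in $s,\tilde\zeta,\dots,\tilde\zeta^{(m)}$ is an entire function of the form $P_f$ with $\deg P\le2k$. Apply Theorem \ref{main}\,(b) with $K$ the circle $|s|=\max(er,2)$ and $D$ a small disk about $0$, and use the maximum principle.

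The functions $s,\tilde\zeta,\dots,\tilde\zeta^{(m)}$ generate the same field as $s,\zeta,\dots,\zeta^{(m)}$. By Theorem \ref{main}\,(c) they are algebraically independent. The lower bound for the exponent now follows as in section 1.1.
\end{proof}

\begin{proof}[{\bf 4.3. Proof of Corollary \ref{points}}]
We use the determinant method of Bombieri and Pila \cite{BP}. Cover $K$ by finitely many disks $|s-a|\le r$ such that $g$ is holomorphic in a neighbourhood of $|s-a|\le2r$. Let $g^\beta$ run over the $d:=\binom{k+n}{n}$ monomials of degree at most $k$, and let $z_1,\dots,z_d$ be counted points in one of these disks. The function
\[
\delta(y):=\det\bigl(g^\beta(a+y(z_j-a))\bigr),\qquad|y|\le2,
\]
is bounded by $e^{Ckd}$ and vanishes at $0$ to order at least $d(d-1)/2$. By the Schwarz lemma, $|\delta(1)|\le e^{Ckd}2^{-d(d-1)/2}$. On the other hand, $\delta(1)$ is rational with denominator at most $H^{nkd}$.

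Thus all such determinants vanish if $k=\lceil C(\ln H)^{1/(n-1)}\rceil$ with a large $C$. Then all counted points in the disk are zeros of one function $Q(g)$ with $Q\ne0$ and $\deg Q\le k$. By Theorem \ref{main}\,(a), with $l=k$ or $l=0$, there are at most $Ck^n\sqrt{\ln k}$ of them.
\end{proof}

\section{Proof of Theorem \ref{gamma}}
\noindent{\bf 5.1.} We may assume that $\Omega$ contains the half-plane $\re s\ge\sigma_0-1$. Set $D_1:=\{|s-\sigma_0|\le1\}$. By the two constants theorem there are $\theta\in(0,1)$ and a compact set $K\subset\Omega$ such that
\[
\max_{D_1}|F|\le\bigl(\max_D|F|\bigr)^\theta\bigl(\max_K|F|\bigr)^{1-\theta}
\]
for all $F$ holomorphic in $\Omega$. The functions in the theorem are at most $e^{Ck}\|P\|$ on $K$. So it suffices to prove the theorem for $D=D_1$.

Part (a) now follows from \eqref{renorm} and Proposition \ref{boundary} with $q=1$, $t=0$, $l=k$ and $\rho=1$, since $kR^2\asymp k^{2M+1}$.

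\medskip
\noindent{\bf 5.2.} For part (b) we may assume that $m\ge1$. Set
\[
\psi:=\Gamma'/\Gamma,\qquad\Psi:=(\psi,\psi',\dots,\psi^{(m-1)}),\qquad D_0:=\{|s-2|\le1\}.
\]
For a polynomial $Q$ on $\mathbb C\times\mathbb C^m$ we write $Q_\Psi(s):=Q(s,\Psi(s))$. In this section $R$ is a new parameter.

\begin{Lm}\label{interp}
Let $\deg Q\le k$, $k\ge1$, and $R\ge2$. Let $x_1,\dots,x_n$ be points at mutual distances at least $1$ in the rectangle $R\le\re x\le3R$, $|\im x|\le1$. Then
\[
\max_{D_0}|Q_\Psi|\le e^{Ck}\Bigl(\|Q\|\,e^{-cnR^{-2/3}}+(CR)^n\max_j|Q_\Psi(x_j)|\Bigr).
\]
\end{Lm}
\begin{proof}
The function $\tau(s):=(s-\frac12)^{2/3}$ maps the sector $|\arg(s-\frac12)|<\frac{3\pi}4$ onto the right half-plane. In this sector $|\Psi(s)|\le C(1+|s|)$. So for a suitable $C$ the function
\[
H:=\frac{Q_\Psi}{e^{Ck}\|Q\|(1+\tau)^{2k}}
\]
is bounded there by $1$. The Blaschke factors $b_j:=(\tau-\tau(x_j))/(\tau+\overline{\tau(x_j)})$ satisfy $|b_j|\le1-cR^{-2/3}$ on $D_0$, and $|b_j(x_a)|\ge c/R$ for $a\ne j$. The function
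\[
H_0:=\sum_aH(x_a)\prod_{j\ne a}\frac{b_j}{b_j(x_a)}
\]
agrees with $H$ at all $x_a$ and is bounded by $\delta:=(CR)^n\max_a|H(x_a)|$. By the Schwarz lemma, $|H-H_0|\le(1+\delta)\prod_j|b_j|$. Hence $|H|\le e^{-cnR^{-2/3}}+2\delta$ on $D_0$.
\end{proof}

\begin{Lm}\label{psi}
There is $A_1=A_1(m)$ such that $\max_{D_0}|Q_\Psi|\ge\exp(-k^{A_1})\|Q\|$ whenever $\deg Q\le k$ and $k\ge2$.
\end{Lm}
\begin{proof}
Differentiating the formula $\psi(1-s)=\psi(s)+\pi\cot\pi s$, we get
\[
\Psi(1-s)=\mathsf E\bigl(\Psi(s)+\Theta(s)\bigr),
\]
where $\mathsf E:={\rm diag}(1,-1,1,\dots)$ and $\Theta:=\bigl((\pi\cot\pi s)^{(j)}\bigr)_{0\le j<m}$. For $z$ in the disk $V:=\{|z-\frac12|\le\frac14\}$ we define
\[
Q^z(s,Y):=Q\bigl(1-s,\,\mathsf E(Y+\Theta(z))\bigr).
\]
Then $\deg Q^z\le k$ and $\|Q^z\|\le e^{Ck}\|Q\|$. Since $\Theta$ has period $1$,
\begin{equation}\label{reflect}
Q^z_\Psi(x)=Q_\Psi(1-x)\quad\text{for }x\in z+\mathbb Z.
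\end{equation}

\emph{Claim. For each $C_0$ there is $T_0$ with the following property. If $\|Q\|\le e^{C_0k}$, $T\ge\max(T_0,k^7)$ and $|Q_\Psi|\le e^{-T}$ on $D_0$, then $|Q^z_\Psi|\le\exp(-T^{1/7})$ on $D_0$ for all $z\in V$.}

Set $R:=\lceil\sqrt T\,\rceil$. Each $\Gamma^{-m}\psi^{(j)}$, $j<m$, is a polynomial in $1/\Gamma$ and its derivatives. So $F:=\Gamma^{-mk}Q_\Psi$ is entire, and $\ln|F|\le CkR\ln R$ on $|s-2|\le8R$. The three circle theorem with radii $1,4R,8R$ gives, for large $T_0$,
\[
\ln|F(s)|\le-cT/\ln T,\qquad|s-2|\le4R.
\]
Let $x_j:=z+R+j$, $1\le j\le R$. Since $|\Gamma(1-x_j)|\le1$, \eqref{reflect} shows that $|Q^z_\Psi(x_j)|\le e^{-cT/\ln T}$. By Lemma \ref{interp},
\[
\max_{D_0}|Q^z_\Psi|\le e^{Ck}\bigl(e^{-cT^{1/6}}+(CR)^Re^{-cT/\ln T}\bigr).
\]
As $k\le T^{1/7}$, this proves the claim.

Suppose now that $\|Q\|=1$ and $|Q_\Psi|\le\exp(-k^{A_1})$ on $D_0$, where $A_1$ is large. Applying the claim $m$ times, we obtain
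\[
\Bigl|Q\Bigl(s',\ \mathsf E^m\Psi(s)+\sum_{j=1}^m\mathsf E^j\Theta(z_j)\Bigr)\Bigr|\le\exp\bigl(-k^{A_1/7^m}\bigr),\qquad s\in D_0,\ z_1,\dots,z_m\in V.
\]
Here $s'=s$ for even $m$, and $s'=1-s$ for odd $m$.

The coordinates of $\Theta'$ have poles of distinct orders at $0$, so they are linearly independent. Hence for each $j$ the vectors $\mathsf E^j\Theta'(z)$, with $z$ in the interior of $V$, span $\mathbb C^m$. We can therefore choose $z_1,\dots,z_m$ successively so that the vectors $\mathsf E^j\Theta'(z_j)$ form a basis. It follows that the arguments of $Q$ above fill a set containing a fixed ball of $\mathbb C^{m+1}$. By \eqref{norms}, $1=\|Q\|\le\exp(Ck-k^{A_1/7^m})$. This is false for all $k\ge2$ if $A_1$ is large.
\end{proof}

\begin{proof}[{\bf 5.3. Proof of Theorem \ref{gamma}\,(b)}]
Let $\|P\|=1$, and let $F(s)$ be the function in the statement. The quotient $\Gamma^{(j)}/\Gamma$ equals $\psi^{(j-1)}$ plus a polynomial in the lower derivatives of $\psi$. So $(\Gamma,\dots,\Gamma^{(m)})$ is obtained from $(\Gamma,\Psi)$ by a dominant polynomial map. By \eqref{norms}, $F$ is a polynomial in $(s,\Gamma,\Psi,f)$ of degree at most $Ck$ and of norm between $e^{-Ck}$ and $e^{Ck}$.

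Apply Lemma \ref{norm} with $Z=(s,\Gamma,\Psi)$, and increase $k$ by a constant factor. We obtain a polynomial $N$ of degree at most $k$ with $\|N\|\ge e^{-Ck}$. The corresponding function
\[
\tilde F(s):=N(s,\Gamma,\Psi,U)=\sum_{j,\beta}(Q_{j\beta})_\Psi(s)\,\Gamma(s)^j\,U(s)^\beta
\]
satisfies, for all large $R$,
\begin{equation}\label{FN}
|\tilde F(\sigma)|\le e^{CkR\ln R}|F(\sigma)|,\qquad R\le\sigma\le2R.
\end{equation}
We take $R:=k^{A_2}$, where $A_2$ is a sufficiently large constant.

For each index with $Q_{j\beta}\ne0$ set
\[
g_{j\beta}(\sigma):=\ln\|Q_{j\beta}\|+j\ln\Gamma(\sigma)-\lambda_\beta\sigma,\qquad R\le\sigma\le2R.
\]
Let $g$ be the difference of two of these functions. If their indices $j$ agree, then $g$ is affine and $|g'|\ge(2k)^{-A}$ by \eqref{baker}. Otherwise $|g''|\ge\psi'(\sigma)\ge1/(2R)$. In both cases the set $\{|g|\le R^{3/4}\}$ consists of at most two intervals of length at most $CR^{7/8}$.

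There are at most $k^C$ such differences. So, for large $A_2$, there is an interval $I\subset[R,2R]$ of length $R^{3/4}$ on which one function $g_{j\beta}$ exceeds all the others by at least $R^{3/4}$.

Apply Lemmas \ref{interp} and \ref{psi} to this $Q_{j\beta}$, with $n:=\lceil R^{7/10}\rceil$ points of $I$ spaced at distance $1$. Since $nR^{-2/3}\ge R^{1/30}$, for large $A_2$ one of these points $\sigma$ satisfies
\[
|(Q_{j\beta})_\Psi(\sigma)|\ge\exp(-R^{0.72})\,\|Q_{j\beta}\|.
\]
Every other coefficient satisfies $|(Q_{j'\beta'})_\Psi(\sigma)|\le e^{Ck\ln R}\|Q_{j'\beta'}\|$. By \eqref{asymp}, all the numbers $|U(\sigma)^{\beta'}|e^{\lambda_{\beta'}\sigma}$, including the one with $\beta'=\beta$, lie in $[\frac12,2]$. Hence the term with index $(j,\beta)$ is more than twice the sum of the moduli of the other terms of $\tilde F(\sigma)$. Also, $g_{j\beta}(\sigma)=\max_{j',\beta'}g_{j'\beta'}(\sigma)\ge\ln\|N\|-CkR$. Therefore $|\tilde F(\sigma)|\ge e^{-CkR}$, and \eqref{FN} gives
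\[
\ln|F(\sigma)|\ge-CkR\ln R.
\]

On the disk with center $\sigma$ and radius $\sigma-\sigma_0$ we have $\ln|F|\le CkR\ln R$. A fraction at least $c/R$ of its boundary lies in $D_1$. The mean value inequality for $\ln|F|$ now yields
\[
\max_{D_1}\ln|F|\ge-CkR^2\ln R\ge-k^{C}.
\]
This completes the proof of the theorem.
\end{proof}

\end{document}
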